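\documentclass{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\FR}{\overline{F}_R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{frontmatter}

\title{Tails of correlation mixtures from a single angular integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manner and Segers showed that tail dependence of elliptical copulas is convex in the correlation under mild conditions, that it approaches its limit at the rate $u^{2/\nu}$ for correlation mixtures of \textit{t}-copulas, and that Gaussian mixtures with correlations reaching up to one are nearly asymptotically dependent. We give a short common proof of these results. The diagonal of an elliptical copula is a classical integral over an angle, and the correlation enters only through the lower limit of integration. Convexity is then monotonicity of an integrand, the Student expansion is a first-order binomial expansion, and near asymptotic dependence is the bound of an integral by a rectangle. No conditional distributions, chi-square expansions or Mills' ratio are needed.
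\end{abstract}

\end{frontmatter}

\section{Introduction}\label{Sec:intro}

Correlations between financial returns change over time. If the correlation of a Gaussian or \textit{t}-copula is modeled as a random variable, the copula of the returns becomes a mixture, which in general is not elliptical. For a bivariate copula $C$, the risk of joint extremes is summarized by the coefficients of \emph{penultimate} and of limiting \emph{tail dependence},
\[
  \lambda(u) = u^{-1} \, C(u,u), \qquad \lambda = \lim_{u \downarrow 0} \lambda(u).
\]
Manner and Segers \cite{MS11} studied these coefficients for correlation mixtures. Their main result has two parts, each consisting of two propositions:
\begin{enumerate}
\item Tail dependence is convex in the correlation, so that mixing increases it (Propositions~1 and~2).
\item The approach of $\lambda(u)$ to $\lambda$ is slow. It has exact order $u^{2/\nu}$ for mixtures of \textit{t}-copulas, and it can be slower than every power of $u$ for Gaussian mixtures (Propositions~3 and~4).
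\end{enumerate}
They use three separate methods, one for convexity, one for the Student case and one for the Gaussian case. For a fixed correlation, the Student expansion has also been obtained from conditional distributions \cite{CB12, FS14}.

Here we derive all four propositions, at full strength and with the same numbering, from one formula for $C(u,u)$. The formula is not new. In the Gaussian case it amounts to the representations of Owen \cite{O56} and Craig \cite{C91}, see also \cite{M09}. For elliptical distributions, versions of it appear in \cite[Lemma~5]{H07} and in \cite{KKP07}, where they serve to obtain second-order tail estimates at a fixed correlation. Our contribution is its use for mixtures. The integrand is free of the correlation, so estimates of it survive any mixing. The level $u$ is itself a value of the integral, so the margins need no separate analysis.

Section~\ref{Sec:mix} presents the formula and the convexity results. Section~\ref{Sec:pen} deals with Student and Gaussian mixtures. The arguments are compared with the earlier ones in Section~\ref{Sec:comp}, and Section~\ref{Sec:concl} sums up. All proofs, that of the formula included, are in the Appendix.

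\section{The effect of a random correlation}\label{Sec:mix}

Take a random radius $R > 0$ with survival function $\FR(r) = \Pr(R > r)$ and an independent angle $\Theta$, uniform on $(-\pi, \pi)$. For $\rho \in [-1, 1]$, put
\begin{equation}\label{E:XY}
  X = R \cos \Theta, \qquad
  Y = \rho \, R \cos \Theta + (1 - \rho^2)^{1/2} \, R \sin \Theta.
\end{equation}
Both variables have the same continuous, symmetric distribution, whatever $\rho$ is. Write $C_\rho$ for their copula and $\lambda_\rho(u) = u^{-1} C_\rho(u,u)$. When $\rho$ is random and independent of $(R, \Theta)$, the copula of $(X,Y)$ is the \emph{correlation mixture} $C = \E[C_\rho]$, and $\lambda(u) = \E[\lambda_\rho(u)]$.

For $t \ge 0$ and $0 \le a \le \pi/2$, define
\begin{equation}\label{E:H}
  H_t(a) = \frac{1}{\pi} \int_a^{\pi/2}
  \FR \Bigl( \frac{t}{\cos \theta} \Bigr) \, d\theta.
\end{equation}
Throughout, $0 < u \le 1/2$ and $t \ge 0$ are linked by $\Pr(X > t) = u$. If $R$ is unbounded, then so is $X$, and $t \to \infty$ as $u \downarrow 0$.

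\begin{lemma}
If $\rho = \cos 2a$ with $0 \le a \le \pi/2$, then
\begin{equation}\label{E:key}
  C_\rho(u,u) = H_t(a), \qquad u = H_t(0).
\end{equation}
\end{lemma}

For a mixture we therefore have $C(u,u) = \E[H_t(A)]$, where $A = \frac12 \arccos \rho$. A change of variable in \eqref{E:H} gives the two convexity results.

\begin{proposition}\label{P:convex}
For any radius $R$ and any $u \in (0, 1/2]$, the map $\rho \mapsto \lambda_\rho(u)$ is convex on $[0,1]$.
\end{proposition}

\begin{proposition}\label{P:convex2}
Let $R$ be unbounded and let $r \, \FR(r)$ be nonincreasing for large $r$. The latter holds in particular if $R$ has a density $f_R$ with
\begin{equation}\label{E:vM}
  \liminf_{r \to \infty} \frac{r \, f_R(r)}{\FR(r)} > 1.
\end{equation}
Then for some $u_0 \in (0, 1/2)$ and all $u \in (0, u_0)$, the map $\rho \mapsto \lambda_\rho(u)$ is convex on $[-1,1]$. So is its limit as $u \downarrow 0$, whenever that exists.
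\end{proposition}

Condition \eqref{E:vM} is the one imposed in \cite{MS11}. If $\rho$ takes its values in an interval of convexity, Jensen's inequality gives $\lambda(u) \ge \lambda_{\E[\rho]}(u)$.

\section{Tail dependence at finite levels}\label{Sec:pen}

We now specialize to the two families for which $\FR$ is an elementary function. Let $Z_1, Z_2$ be independent standard normal variables. In the Gaussian case $R^2 = Z_1^2 + Z_2^2$, so that $\FR(r) = e^{-r^2/2}$. In the Student case $R^2 = (Z_1^2 + Z_2^2)/S^2$, where $\nu S^2$ is an independent chi-square variable with $\nu > 0$ degrees of freedom, so that
\begin{equation}\label{E:tradius}
  \FR(r) = \E \bigl[ e^{-r^2 S^2/2} \bigr] = (1 + r^2/\nu)^{-\nu/2}.
\end{equation}

\subsection{Mixtures of \textit{t}-copulas}

Put
\[
  J_\nu(a) = \frac{1}{\pi} \int_a^{\pi/2} \cos^\nu \theta \, d\theta,
  \qquad
  m_\nu = J_\nu(0)
  = \frac{\Gamma\bigl((\nu+1)/2\bigr)}{2 \sqrt{\pi} \, \Gamma(\nu/2 + 1)},
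\]
and let $\lambda_{\nu,\rho} = J_\nu(a)/m_\nu$ for $\rho = \cos 2a$.

\begin{proposition}\label{P:t}
Let $\nu > 0$ and let $\rho$ have any distribution on $(-1,1)$. The corresponding mixture of \textit{t}-copulas satisfies
\[
  \lambda(u) = \lambda + \gamma \, u^{2/\nu} + O(u^{4/\nu}),
  \qquad u \downarrow 0,
\]
uniformly in the distribution of $\rho$, where $\lambda = \E[\lambda_{\nu,\rho}]$ and
\begin{equation}\label{E:gamma}
  \gamma = \frac{\nu \, m_\nu^{-1-2/\nu}}{2\pi(\nu+2)} \,
  \E \biggl[ \Bigl( \frac{1-\rho}{2} \Bigr)^{1/2}
             \Bigl( \frac{1+\rho}{2} \Bigr)^{(\nu+1)/2} \biggr] > 0.
\end{equation}
Equivalently,
\begin{equation}\label{E:gammaMS}
  \gamma = \bigl( \nu^{\nu/2} m_\nu \bigr)^{-2/\nu} \,
  \frac{\nu^2}{2(\nu+2)} \, (\nu+1) \,
  \E[\lambda_{\nu,\rho} - \lambda_{\nu+2,\rho}].
\end{equation}
\end{proposition}

Formula \eqref{E:gammaMS} is the constant found in \cite{MS11}, in whose notation $\nu^{\nu/2} m_\nu = a_\nu \E[Z_+^\nu]$ and $\nu^2/(2\nu+4) = b_\nu$. For constant $\rho$, the proposition identifies $\lambda_{\nu,\rho}$ as the tail dependence coefficient of the \textit{t}-copula, in the form due to Hult and Lindskog \cite{HL02}. In that case a closed-form coefficient and the remainder $O(u^{4/\nu})$ are already in \cite{CB12}. For $\nu = 4$ and $\rho = 0.3$, formula \eqref{E:gamma} gives $\gamma \approx 0.263$, the value reported there.

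\subsection{Mixtures of Gaussian copulas}

When $\lambda = 0$, the remaining association in the tail is described by the indices
\[
  \eta = \lim_{u \downarrow 0} \frac{\log u}{\log C(u,u)},
  \qquad \bar\chi = 2\eta - 1
\]
of \cite{LT96} and \cite{CHT99}. The combination $\lambda = 0$, $\eta = 1$ is called \emph{near asymptotic dependence} in \cite{MS11}.

\begin{proposition}\label{P:Gauss}
Let $\rho$ have any distribution on $(-1,1)$, with upper endpoint $\rho^*$, and let $C$ be the corresponding mixture of Gaussian copulas. If $\rho^* = 1$, then
\begin{equation}\label{E:near}
  \lim_{u \downarrow 0} u^{-\eps} \, \lambda(u) = \infty
  \qquad \text{for all } \eps > 0.
\end{equation}
Whatever the value of $\rho^*$, we have $\lambda = 0$, $\eta = (1 + \rho^*)/2$ and $\bar\chi = \rho^*$.
\end{proposition}

The case $\rho^* = 1$ is Proposition~4 of \cite{MS11}. The general statement explains it: the index $\bar\chi$ sees only the largest correlation in the mixture.

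\section{Comparison with earlier proofs}\label{Sec:comp}

The largest saving is in Proposition~\ref{P:t}. The proof in \cite{MS11} starts with a lemma on the second-order tail of $1/S$. It integrates that expansion against the law of the minimum of two correlated normal variables, does the same for the margin, and inverts the marginal tail. The resulting moments are identified through the known formula for $\lambda_{\nu,\rho}$, and the sign of $\gamma$ rests on the monotonicity of $\lambda_{\nu,\rho}$ in $\nu$, which is quoted without proof. The other route \cite{CB12, FS14} starts from the conditional law of one coordinate given the other. As written out in \cite{FS14}, which covers skew distributions too, it expresses the derivative of $C(u,u)$ through that law, expands the conditional distribution function and the quantile function, and integrates back. For mixtures, one would in addition have to control the remainder as $\rho$ varies. In the proof below, the only function to be expanded under the integral is $(1+x)^{-\nu/2}$. The limit, the sign of $\gamma$ and the uniformity in $\rho$ are all read off from the single display \eqref{E:expand}.

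For \eqref{E:near}, we keep the idea of \cite{MS11} that only correlations close to $1$ matter. Their lower bound involves the normal tail at a multiple of a normal quantile, which they evaluate by Mills' ratio and the asymptotics of the quantile function. The radial tail obeys the exact relation $\FR(t/\cos\theta) = \FR(t)^{1/\cos^2\theta}$, and this removes both steps.

The convexity proofs in \cite{MS11} already use polar coordinates, and the function $g$ in \eqref{E:g} appears there as a first derivative. For the Gaussian and Student families it is the diagonal case of the formulas of Plackett \cite{P54} and Genz \cite{G04}. The gain here is more modest: we factorize $g$ instead of computing a second derivative, which also dispenses with the density of $R$.

\section{Conclusions}\label{Sec:concl}

The penultimate tail dependence of a correlation mixture is the ratio $\E[H_t(A)]/H_t(0)$, and each of the four propositions of \cite{MS11} reflects an elementary property of the integrand of $H_t$. The shorter proofs also give slightly more: convexity without a radial density, a Student remainder that is uniform over all mixing distributions, and the index $\eta$ of every Gaussian mixture.

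\appendix
\section{Proofs}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of the Lemma]
The vector $(X,Y)$ is centrally symmetric with continuous margins, so $C_\rho(u,u) = \Pr(\min(X,Y) > t)$. By \eqref{E:XY}, $Y = R\cos(\Theta - 2a)$. Rotating $\Theta$ by $a$ shows that $(X,Y)$ has the law of $\bigl(R\cos(\Theta + a), R\cos(\Theta - a)\bigr)$. The smaller of these two coordinates is
\[
  R \, (\cos\Theta \cos a - |\sin\Theta| \sin a) = R \cos(|\Theta| + a).
\]
The angle $|\Theta| + a$ is uniform on $(a, a+\pi)$, and on that interval the cosine is positive only to the left of $\pi/2$. Conditioning on this angle gives $\Pr(\min(X,Y) > t) = H_t(a)$. For $a = 0$ we have $Y = X$, whence $H_t(0) = u$.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{P:convex} and~\ref{P:convex2}]
Substitute $x = \cos 2\theta$ in \eqref{E:H} and write $r(x) = t \sqrt{2/(1+x)}$. The Lemma becomes
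\begin{equation}\label{E:g}
  C_\rho(u,u) = \frac{1}{2\pi} \int_{-1}^{\rho} g(x) \, dx,
  \qquad g(x) = \frac{\FR(r(x))}{\sqrt{1-x^2}}.
\end{equation}
It suffices to show that $g$ is nondecreasing. Since $r(x)$ is nonincreasing, this is clear on $[0,1)$, which proves Proposition~\ref{P:convex}.

Next let $r\,\FR(r)$ be nonincreasing on $[r_0, \infty)$, with $r_0 > 0$. Under \eqref{E:vM} such an $r_0$ exists, because the function is locally absolutely continuous and its almost everywhere derivative $\FR(r) - r f_R(r)$ is eventually negative. For all small $u$ we have $r(x) \ge t \ge r_0$. Then
\[
  g(x) = r(x) \, \FR(r(x)) \cdot \frac{1}{t \sqrt{2(1-x)}}
\]
is a product of two nonnegative, nondecreasing functions on $(-1,1)$. Finally, convexity passes to pointwise limits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:t}]
Put $s = \nu/t^2$, which tends to $0$ with $u$. All constants implied by $O$ depend on $\nu$ only. By \eqref{E:tradius},
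\[
  s^{-\nu/2} \, \FR(t/\cos\theta)
  = \frac{\cos^\nu\theta}{(1 + s\cos^2\theta)^{\nu/2}}
  = \cos^\nu\theta - \frac{\nu s}{2} \cos^{\nu+2}\theta + O(s^2).
\]
We integrate over $(a, \pi/2)$ and use the reduction formula
\begin{equation}\label{E:red}
  (\nu+2) \, J_{\nu+2}(a) = (\nu+1) \, J_\nu(a) - h(a),
  \qquad h(a) = \pi^{-1} \sin a \, \cos^{\nu+1} a,
\end{equation}
whose two sides have the same derivative and vanish at $\pi/2$. With $c = \nu/(2\nu+4)$, the result is
\begin{equation}\label{E:expand}
  s^{-\nu/2} \, H_t(a)
  = \{1 - c(\nu+1)s\} \, J_\nu(a) + c \, s \, h(a) + O(s^2).
\end{equation}
At $a = 0$ this reads $s^{-\nu/2} u = \{1 - c(\nu+1)s\}\, m_\nu + O(s^2)$. In particular, $s = (u/m_\nu)^{2/\nu} + O(u^{4/\nu})$. Dividing \eqref{E:expand} by its value at $a = 0$, we obtain
\[
  \lambda_\rho(u)
  = \frac{J_\nu(a)}{m_\nu} + \frac{c \, h(a)}{m_\nu} \, s + O(s^2)
  = \lambda_{\nu,\rho} + c \, m_\nu^{-1-2/\nu} \, h(a) \, u^{2/\nu}
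    + O(u^{4/\nu}).
\]
Now average over $\rho$. As $\sin^2 a = (1-\rho)/2$ and $\cos^2 a = (1+\rho)/2$, the coefficient of $u^{2/\nu}$ is \eqref{E:gamma}. It is positive because $|\rho| < 1$.

For the second form of $\gamma$, divide \eqref{E:red} by its value at $a = 0$, which is $(\nu+2) m_{\nu+2} = (\nu+1) m_\nu$. This gives $h(a)/m_\nu = (\nu+1)(\lambda_{\nu,\rho} - \lambda_{\nu+2,\rho})$, and hence \eqref{E:gammaMS}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Gauss}]
Put $q = e^{-t^2/2}$ and write $x_+ = \max(x,0)$. The integrand in \eqref{E:H} is $q^{1/\cos^2\theta}$, which is nonincreasing in $\theta$. So for $a, b \in [0, \pi/2)$,
\begin{equation}\label{E:rect}
  \pi^{-1} (b-a)_+ \, q^{1/\cos^2 b} \le H_t(a) \le q^{1/\cos^2 a}.
\end{equation}
The upper bound at $a = 0$ says that $q \ge u$. The lower bound at $a = A$ then yields
\[
  \lambda(u) = u^{-1} \E[H_t(A)] \ge \pi^{-1} \, \E[(b-A)_+] \, u^{\tan^2 b}.
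\]
If $\rho^* = 1$, the last expectation is positive for every $b > 0$. Choosing $0 < \tan^2 b < \eps$ proves \eqref{E:near}.

In general, the lower endpoint of $A$ is $a_* = \frac12 \arccos\rho^* < \pi/2$, and $\E[(b-A)_+] > 0$ for $b > a_*$. Averaging \eqref{E:rect} gives
\[
  \pi^{-1} \E[(b-A)_+] \, q^{1/\cos^2 b}
  \le \E[H_t(A)] \le q^{1/\cos^2 a_*}.
\]
Take logarithms, let $q \downarrow 0$ and then let $b \downarrow a_*$, to find $\log C(u,u)/\log q \to 1/\cos^2 a_*$. The same argument with $A = 0$ gives $\log u/\log q \to 1$. Hence $\eta = \cos^2 a_* = (1+\rho^*)/2$ and $\bar\chi = \rho^*$. For a constant $\rho \in (-1,1)$ this means $\eta < 1$, so that $\lambda_\rho(u) \to 0$. By bounded convergence, $\lambda = 0$ for every mixture.
\end{proof}

\end{document}
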